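\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\lev}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\s}{\,\big|\,}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{The Kac-Rice formula without continuous differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a continuous random field $X:\R^D\to\R^d$, with $D\ge d$, and a prescribed level $u$. We prove that $X^{-1}(u)$ is rectifiable and that its mean Hausdorff measure is given by the Kac-Rice formula when the paths are only of Sobolev class. This extends the theorem of Armentano, Aza\"is and Le\'on for $C^1$ fields. The conditional integrability required of $X'$ is optimal among all Young functions. For Gaussian fields, differentiability in quadratic mean is enough. For stationary Gaussian fields we obtain a vector-valued version of the theorem of It\^o and Ylvisaker, which covers some nowhere differentiable fields. An application to shot noise and several counterexamples are included.
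\end{abstract}

\section{Introduction and motivation}

\subsection{Kac-Rice formula and regularity of the paths}

The formula of Kac \cite{Kac} and Rice \cite{Rice} computes the mean size of a level set from the law of the field and of its derivative at one point. In dimension one it has long been known that smooth paths are not needed. It\^o \cite{Ito} and Ylvisaker \cite{Yl} proved it for every continuous stationary Gaussian process, and Marcus \cite{Marcus} treated non-Gaussian processes with absolutely continuous paths.

For fields $\R^D\to\R^d$ one must distinguish two problems. For \emph{almost every} level, the formula follows from the co-area formula, as in Brillinger \cite{Br} and Z\"ahle \cite{Za}. The regularity needed there is well understood: Mal\'y, Swanson and Ziemer \cite{MSZ} proved the co-area formula in $W^{1,p}$ for $p>d$, and even for gradients in the Lorentz space $L^{d,1}$. Bierm\'e and Desolneux \cite{BD} used the co-area formula to study the perimeter of excursion sets of non-smooth shot noise.

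For a \emph{prescribed} level, the general theorems require paths of class $C^1$ at least; see Adler and Taylor \cite{AT}, Aza\"is and Wschebor \cite{AW} and Stecconi \cite{St}. Our starting point is the theorem of Armentano, Aza\"is and Le\'on \cite[Theorem 2.1]{AAL}. It assumes $C^1$ paths, a bounded continuous density for $X(t)$, and continuity in $v$, for the $C^1$ topology, of the law of the whole field given $X(t)=v$.

Below $C^1$, the closest results that we know concern real-valued stationary Gaussian fields, and they replace the Hausdorff measure by a smaller quantity. Wschebor \cite{W} uses the perimeter of the excursion set, and Armentano, Aza\"is, Ginsbourger and Le\'on \cite{AAGL} use the integral-geometric measure. Neither quantity sees a purely unrectifiable part of the level set.

Here we prove the formula for the Hausdorff measure, at a prescribed level and in every codimension, for Sobolev fields. The inverse function theorem is no longer available. We show instead that, at small scales near the level set, the field is close to an affine map outside a set of small Hausdorff content. A covering then bounds the Hausdorff measure from above, Brouwer's theorem bounds the integral-geometric measure from below, and the two bounds agree. From \cite{AAL} we take two ideas: controlling the level set by the time spent near $u$, and using Crofton's formula.

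\section{Main results}

Throughout, $T\subset\R^D$ is open, $D\ge d$, $m:=D-d$, and $X:T\to\R^d$ has continuous paths. For $u\in\R^d$ and a Borel set $B\subset T$ we put
\[
\lev_u(B):=\{t\in B: X(t)=u\}.
\]
We write $\lambda_k$ for Lebesgue measure, $\sigma_m$ for the normalized Hausdorff measure, and $\sigma_m^\infty$ for the Hausdorff content, defined with no bound on the diameters of the covering sets. Thus $\sigma_0^\infty$ equals $1$ on non-empty sets. A set is \emph{rectifiable} if countably many $C^1$ manifolds of dimension $m$ cover it up to a $\sigma_m$-null set.

Let $X'(t)$ be the matrix of partial derivatives, taken to be $0$ where they do not exist. For paths in $W^{1,1}_{\rm loc}$ it is a jointly measurable version of the weak derivative. For a $d\times D$ matrix $A$, $|A|$ is the operator norm and $\Delta(A):=\sqrt{\det(AA^\top)}$. We set $\Delta(t):=\Delta(X'(t))$ and $\E(Y;\mathcal A):=\E(Y\ind_{\mathcal A})$.

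A \emph{Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Then $\varphi(x):=\Phi(x)/x$ is non-decreasing. We shall use the condition
\begin{equation}\label{e:C}
\lim_{x\to\infty}\varphi(x)=\infty\quad\text{if } d=1,
\qquad
\int_1^\infty\varphi(x)^{-1/(d-1)}\,dx<\infty\quad\text{if } d\ge2 .
\end{equation}
It holds for $\Phi(x)=x^p$ if and only if $p>d$, and for $\Phi(x)=x^d\log^q(e+x)$ if and only if $q>d-1$. The integral goes back to Calder\'on \cite{Ca}; see \cite{KKM} for its relation with $L^{d,1}$.

Our deterministic tool says that a thin spike is expensive. It is a variant, with a small constant, of the capacitary estimates in \cite[Section 5]{MSZ}. Let $Q:=[-\frac12,\frac12]^D$ and $Q^*:=(-1,1)^D$.

\begin{prop}\label{p:spike}
Let $\Phi$ satisfy \eqref{e:C}, and let $\eps>0$, $\kappa\ge1$. There is $\theta>0$ with the following property. Let $w:Q^*\to[0,1]$ be continuous and in $W^{1,1}$, with $|\nabla w|\le\kappa(1+G)$ a.e.\ for some measurable $G\ge0$. If $S:=\{w>0\}$ satisfies $\lambda_D(S)\le\theta$, then
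\[
\sigma_m^\infty\big(Q\cap\{w=1\}\big)\le\eps\int_S\big(1+\Phi(G)\big).
\]
\end{prop}

Here is the main result.

\begin{thm}[Kac-Rice formula for Sobolev fields]\label{t:main}
Let $u\in\R^d$ and let $\Phi$ be a Young function satisfying \eqref{e:C}. Assume the following for every compact $K\subset T$.
\begin{enumerate}
\item[(i)] The paths of $X$ are a.s.\ continuous and in $W^{1,1}_{\rm loc}(T,\R^d)$.
\item[(ii)] For a.e.\ $t\in K$, the law of $X(t)$ has a density $p_{X(t)}(v)$ on a fixed neighbourhood of $u$, bounded uniformly in $(t,v)$, and the finite measure
\[
\nu_{t,v}:=p_{X(t)}(v)\,\P\big(X'(t)\in\cdot\s X(t)=v\big)
\]
has a version that is weakly continuous at $v=u$.
\item[(iii)] For all $h\in\R^D$ and $\eta>0$, as $\delta\to0$,
\[
\int_K\P\big(|X(t)-u|\le\delta,\ |X(t+\delta h)-X(t)-\delta X'(t)h|>\eta\delta\big)\,dt=o(\delta^d).
\]
\item[(iv)] As $\delta\to0$,
\begin{equation}\label{e:moment}
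\int_K\E\big(\Phi(|X'(t)|);\,|X(t)-u|\le\delta\big)\,dt=O(\delta^d).
\end{equation}
More generally, it is enough that there be increasing events $\Omega_n$, with $\P(\Omega_n)\to1$, such that \eqref{e:moment} holds with the expectation restricted to each $\Omega_n$, and
\begin{equation}\label{e:tight}
\lim_{n\to\infty}\limsup_{\delta\to0}\ \delta^{-d}\int_K\P\big(\Omega_n^c,\ |X(t)-u|\le\delta\big)\,dt=0 .
\end{equation}
\end{enumerate}
Then $\lev_u(T)$ is a.s.\ rectifiable with locally finite measure, and for every Borel set $B\subset T$,
\begin{equation}\label{e:KR}
\E\,\sigma_{D-d}\big(\lev_u(B)\big)=\int_B\E\big(\Delta(t)\s X(t)=u\big)\,p_{X(t)}(u)\,dt .
\end{equation}
The integrand means $\int\Delta\,d\nu_{t,u}$, and both sides may be infinite.
\end{thm}

Condition (iii) asks for differentiability in probability when $X(t)$ is close to $u$. It cannot be omitted (Section \ref{s:iii}). When $\Omega_n=\Omega$, conditions (ii)--(iv) involve the field at no more than two points; for a criterion using only one point, see Proposition \ref{p:onepoint}.

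\begin{rem}
Theorem \ref{t:main} contains \cite[Theorem 2.1]{AAL}. Under the hypotheses of that theorem, (i) and (ii) are clear. Let $K'\subset T$ be a compact neighbourhood of $K$. For each $t$, the laws of $X'|_{K'}$ given $X(t)=v$, $|v-u|\le1$, form a compact, hence tight, family of laws on continuous functions. By the Arzel\`a--Ascoli theorem, the conditional probability of the second event in (iii) tends to $0$ uniformly in $v$. So does that of the complement of $\Omega_n:=\{\sup_K|X'|\le n\}$. Since the density is bounded, dominated convergence in $t$ gives (iii) and \eqref{e:tight}, and \eqref{e:moment} holds on $\Omega_n$. With the same choice of $\Omega_n$, a Lipschitz field needs no moment assumption, only the tightness \eqref{e:tight} of its Lipschitz constant.
\end{rem}

The growth condition on $\Phi$ is exactly the right one.

\begin{prop}[Optimality]\label{p:sharp}
Let $D\ge d\ge1$ and let $\Phi$ be any Young function that does not satisfy \eqref{e:C}. There is a field $\R^D\to\R^d$ satisfying (i)--(iv) at $u=0$, with $\Omega_n=\Omega$, for which \eqref{e:KR} fails.
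\end{prop}

For Gaussian fields, no assumption on the derivatives of the paths is left. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$.

\begin{thm}\label{t:gauss}
Let $X:T\to\R^d$ be a continuous Gaussian field with $\Var X(t)$ positive definite for all $t$. Let $B\subset T$ be a Borel set such that
\begin{equation}\label{e:step}
\limsup_{s\to t}\frac{\|X(s)-X(t)\|_2}{|s-t|}<\infty\qquad\text{for every }t\in B .
\end{equation}
Then $X$ has a derivative in quadratic mean $X'(t)$ at a.e.\ $t\in B$. For every $u$, the set $\lev_u(B)$ is a.s.\ rectifiable and \eqref{e:KR} holds with this derivative, the conditional law being given by regression.
\end{thm}

This removes the $C^1$ hypothesis from \cite[Theorem 2.2]{AAL}. One cannot replace ``every'' by ``almost every'' in \eqref{e:step}: consider the sum of a normal variable and the Cantor function.

For stationary fields one can go further. Let $X:\R^D\to\R^d$ be centred, stationary and Gaussian, with matrix spectral measure $F=(F_{ij})$. Let $X_N$ be the smooth field obtained by keeping the frequencies $|\xi|\le N$, and put
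\[
J=J(X):=\lim_{N\to\infty}\E\,\Delta\big(X_N'(0)\big)^2\in[0,\infty].
\]
Lemma \ref{l:J} shows that the limit exists and computes it. For independent components,
\begin{equation}\label{e:Jind}
J=\int|\xi_1\wedge\dots\wedge\xi_d|^2\,F_{11}(d\xi_1)\cdots F_{dd}(d\xi_d),
\end{equation}
which is the second spectral moment when $d=1$. The same lemma shows that $J=0$ exactly when the field is \emph{overdetermined}: for some $k$, there are $k$ linearly independent vectors $w_i$ such that $(w_i\cdot X(t))_{i\le k}$ depends on $t$ through fewer than $k$ linear forms. In particular, $J>0$ forces $\Var X(0)$ to be invertible.

\begin{thm}[It\^o--Ylvisaker theorem for fields]\label{t:stat}
Let $X:\R^D\to\R^d$ be a continuous centred stationary Gaussian field, and let $u\in\R^d$.
\begin{enumerate}
\item[(a)] If $0<J<\infty$, then $\Delta(X_N'(t))$ converges in $L^2$ to a limit $\Delta(t)$. With this $\Delta(t)$, and the version of the conditional expectation that is continuous in $u$, formula \eqref{e:KR} holds for every Borel set $B$. Both sides are finite if $B$ is bounded.
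\item[(b)] Suppose that the components are independent or, more generally, that $F\ge c\,\diag(F_{11},\dots,F_{dd})$ for some $c>0$. If $J=\infty$, then $\E\,\sigma_m(\lev_u(B))=\infty$ for every non-empty open set $B$.
\end{enumerate}
\end{thm}

\begin{rem}
Thus, for a field with independent components that is not overdetermined, finiteness of \eqref{e:Jind} is necessary and sufficient. It does not imply differentiability: take $X(t)=(f_1(t_1),f_2(t_2)+W(t_1))$ with independent processes, $f_1,f_2$ smooth and non-constant, and $W$ an Ornstein--Uhlenbeck process. Section \ref{s:degenerate} shows that (a) can fail when $J=0$, and that (b) is false for arbitrary cross-spectra. We do not determine what happens in general when $J=\infty$ and the hypothesis of (b) fails.
\end{rem}

\section{Proof of Proposition \ref{p:spike}}

Let $E:=Q\cap\{w=1\}$ and $\tilde w:=(w-4\operatorname{dist}(\cdot,Q))_+$. This function has compact support in $Q^*$, equals $1$ on $E$, vanishes outside $S$, and satisfies $|\nabla\tilde w|\le5\kappa(1+G)\ind_S$. Constants $C$ depend only on $D,d,\kappa,\Phi$.

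\medskip\noindent\emph{The case $d=1$.}
The boxing inequality states that $\sigma^\infty_{D-1}\{f\ge1\}\le C\int|\nabla f|$ for continuous $f\in W^{1,1}$ supported in $Q^*$; see \cite[Section 5]{MSZ}. Apply it to $(2\tilde w-1)_+$. For any $x_0>0$ we have $G\le x_0+\Phi(G)/\varphi(x_0)$, so
\[
\sigma_{D-1}^\infty(E)\le C(1+x_0)\,\lambda_D\{\tilde w>\tfrac12\}+\frac C{\varphi(x_0)}\int_S\Phi(G).
\]
By the H\"older and Sobolev inequalities,
\[
\lambda_D\{\tilde w>\tfrac12\}\le2\int\tilde w\le C\theta^{1/D}\int|\nabla\tilde w|\le C\theta^{1/D}\int_S(1+\Phi(G)).
\]
It suffices to take $x_0$ large and then $\theta$ small.

\medskip\noindent\emph{The case $d\ge2$.}
Frostman's lemma \cite[Theorem 8.8]{Mat} gives a measure $\mu$ on $E$ with $\mu(B(x,r))\le r^m$ for all balls, and with finite total mass $\|\mu\|\ge\sigma_m^\infty(E)/C$. (For $m=0$ and $E\neq\emptyset$, take a Dirac mass.) Let $P(x):=\int|x-y|^{1-D}\mu(dy)$. Integrating the inequality $\tilde w(y)\le C\int|\nabla\tilde w(x)|\,|x-y|^{1-D}dx$ against $\mu$ gives
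\begin{equation}\label{e:pot}
\|\mu\|\le C\int_S(1+G)P .
\end{equation}
We estimate $P$ by Hedberg's argument \cite{He}. With $\mu^*(x):=\sup_r r^{-D}\mu(B(x,r))$, we have for every $\rho>0$
\[
P(x)=(D-1)\int_0^\infty\mu(B(x,r))\,r^{-D}dr\le C\big(\rho\,\mu^*(x)+\rho^{1-d}\big).
\]
Hence $P\le C(\mu^*)^{(d-1)/d}$. The weak maximal inequality yields $\lambda_D\{P>y\}\le C\|\mu\|y^{-d/(d-1)}$, and so
\[
\int_{\{P>y\}}P\le C\|\mu\|\,y^{-1/(d-1)} .
\]
Also $\int_SP\le C\theta^{1/D}\|\mu\|$, because $\int_S|x-y|^{1-D}dx\le C\lambda_D(S)^{1/D}$ for every $y$.

Fix $\gamma>0$ and an integer $k_0\ge0$. Split $S$ into the part where $G\le2^{k_0}$, the part where $G>2^{k_0}$ and $P\le\gamma\varphi(G)$, and the rest. Cut the rest according to $2^k<G\le2^{k+1}$; there $P>\gamma\varphi(2^k)$. Then \eqref{e:pot} becomes
\[
\|\mu\|\le C2^{k_0}\theta^{1/D}\|\mu\|+C\gamma\int_S\Phi(G)
+C\|\mu\|\,\gamma^{-1/(d-1)}\sum_{k\ge k_0}2^k\varphi(2^k)^{-1/(d-1)} .
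\]
The series converges by \eqref{e:C}. Given $\gamma$, choose $k_0$ and then $\theta$ so that the first and third terms are each at most $\|\mu\|/4$. We get $\sigma_m^\infty(E)\le C\gamma\int_S\Phi(G)$, and $\gamma$ was arbitrary. \qed

\section{Proof of Theorem \ref{t:main}}

We first recall some geometric measure theory. The integral-geometric measure is
\[
\I_m(E):=c_{D,m}\int dV\int_{V^\perp}\#\big(E\cap(y+V)\big)\,\lambda_m(dy),
\]
where $dV$ is the invariant probability on $d$-dimensional subspaces of $\R^D$, and $c_{D,m}$ makes $\I_m=\sigma_m$ on $m$-planes. For $m=0$ it is the counting measure. We use three facts.
\begin{enumerate}
\item[(F1)] If $E$ is Borel and $\sigma_m(E)<\infty$, then $\I_m(E)\le\sigma_m(E)$, with equality if and only if $E$ is rectifiable \cite[3.2.26, 3.3.13]{Fe}.
\item[(F2)] The orthogonal projection of a compact set $E$ on an $m$-plane has measure at most $\sigma_m^\infty(E)$. This follows from the isodiametric inequality.
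\item[(F3)] The content can be computed with open covers, so it is upper semicontinuous on compact sets. The same holds for the pre-measures defined by open covers of small diameter. This gives the measurability of the contents and Hausdorff measures of the random compact sets below.
\end{enumerate}

Take $u=0$ and write $\lev=\lev_0$. It suffices to work in an open set $O$ with compact closure in $T$. Let $\Omega_n$ be the events given by (iv) for $\overline O$.

\medskip\noindent\textbf{Step 1: rescaling.}
On $O\times\Omega$ consider the measure $\M_\delta:=\delta^{-d}\,dt\otimes\P$ and its restriction $\M^n_\delta$ to $O\times\Omega_n$. For small $\delta$ define the following functions of $(t,\omega)$, where $h\in Q^*$:
\[
z:=\frac{X(t)}\delta,\qquad A:=X'(t),\qquad g(h):=\frac{X(t+\delta h)}\delta,\qquad a(h):=z+Ah .
\]
Let $\Lambda_\delta$ and $\Lambda_\delta^n$ be the images of $\M_\delta$ and $\M_\delta^n$ under $(t,z,A)$. For bounded $z$ and small $\delta$ we have $\Lambda_\delta=dt\,dz\,\nu_{t,\delta z}(dA)$. By (ii) and dominated convergence,
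\begin{equation}\label{e:conv}
\Lambda_\delta\longrightarrow\Lambda:=dt\,dz\,\nu_{t,0}(dA)
\end{equation}
against bounded continuous functions vanishing for large $|z|$. Moreover $\Lambda\{|z|\le R\}<\infty$ for all $R$.

By diagonal extraction, we let $\delta\to0$ from now on along a sequence for which each $\Lambda_\delta^n$ converges vaguely to some $\Lambda^n$. Condition \eqref{e:tight}, with $R\delta$ in place of $\delta$, gives
\begin{equation}\label{e:up}
\Lambda^n\uparrow\Lambda .
\end{equation}
In the same way, (iii) gives
\begin{equation}\label{e:diff}
\M_\delta\{|z|\le R,\ |g(h)-a(h)|>\eta\}\to0\qquad\text{for all }R,\ h,\ \eta .
\end{equation}

Fix $n$ and a compact $K\subset O$. Put $\mathcal B_R:=\{t\in K,\ |z|\le R,\ |A|\le R\}$ and
\[
\mathcal E_R:=\int_{Q^*}\big(1+\Phi(|g'(h)|)\big)\ind_{|g(h)|\le R}\,dh .
\]
Since $g'(h)=X'(t+\delta h)$, Fubini's theorem, the translation $t\mapsto t+\delta h$, (ii) and (iv) give
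\begin{equation}\label{e:energy}
\limsup_\delta\int_{t\in K}\mathcal E_R\,d\M_\delta^n<\infty\qquad\text{for all }R .
\end{equation}

\medskip\noindent\textbf{Step 2: $g$ is close to $a$ outside a set of small content.}
For $0<\eta\le1$ let $\beta_\eta:=\sigma_m^\infty(Q\cap\{|g-a|\ge\eta\})$. We claim that, for every $R\ge1$,
\begin{equation}\label{e:beta}
\int_{\mathcal B_R}\beta_\eta\,d\M_\delta^n\to0 .
\end{equation}
Let $w:=\min\big(1,(2|g-a|/\eta-1)_+\big)$. Its gradient vanishes a.e.\ on $\{|g-a|\ge\eta\}$. At the other points, on $\mathcal B_R$, we have $|g|\le R':=R+R\sqrt D+1$. So Proposition \ref{p:spike} applies with $\kappa=2R/\eta$, $G=|g'|\ind_{|g|\le R'}$ and $S=\{|g-a|>\eta/2\}$. Subsets of $Q$ have bounded content. Hence, given $\eps$, there is $\theta$ such that
\[
\beta_\eta\le\eps\,(2^D+\mathcal E_{R'})+C\theta^{-1}\lambda_D(S)\qquad\text{on }\mathcal B_R .
\]
The integral of $\lambda_D(S)$ over $\mathcal B_R$ tends to $0$, by \eqref{e:diff} and dominated convergence in $h$. Now \eqref{e:beta} follows from \eqref{e:energy} on letting $\eps\to0$.

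\medskip\noindent\textbf{Step 3: large values of $(z,A)$ do not contribute.}
Let $H:=\sigma_m^\infty(Q\cap\{g=0\})$. We claim that
\begin{equation}\label{e:tail}
\lim_{R\to\infty}\limsup_\delta\int_{\{t\in K\}\setminus\mathcal B_R}H\,d\M_\delta^n=0 .
\end{equation}
Apply Proposition \ref{p:spike} to $w=(1-|g|)_+$, with $G=|g'|$ and $S=\{|g|<1\}$. Given $\eps$, there is $\theta$ such that
\[
H\le\eps\,\mathcal E_1+C\theta^{-1}\lambda_D\{|g|<1\}.
\]
For $R_0>2$, the translation $t\mapsto t+\delta h$ gives
\[
\int_{t\in K,\,|z|>R_0}\lambda_D\{|g|<1\}\,d\M_\delta\le\int_{Q^*}\M_\delta\{|z|<1,\ |g(-h)|>R_0\}\,dh .
\]
On the last event, either $|g(-h)-a(-h)|>1$ or $|A|\ge(R_0-2)/\sqrt D$. The first alternative is negligible by \eqref{e:diff}. Where $|z|\le R_0$ we simply use $H\le C$. By \eqref{e:conv} and \eqref{e:energy}, for $R\ge R_0$ the upper limit in \eqref{e:tail} is at most
\[
C_n\eps+C\theta^{-1}\Lambda\big\{|z|\le1,\ |A|\ge(R_0-2)/\sqrt D\big\}+C\Lambda\big\{|z|\le R_0,\ |A|\ge R\big\}.
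\]
Let $R\to\infty$, then $R_0\to\infty$, then $\eps\to0$.

\medskip\noindent\textbf{Step 4: upper bound.}
Let $K_0$ be a compact subset of the interior of $K$. For $x\in Q$, the cubes $\delta(x+j+Q)$, $j\in\mathbb Z^D$, cover $\R^D$. For small $\delta$, those that meet $K_0$ have their centres in $K$. The part of $\lev$ in the cube centred at $t$ has content $\delta^mH$, and the sets covering it may be taken inside the cube. Summing over $j$ and averaging over $x$, we find that the Hausdorff pre-measure of $\lev(K_0)$ at scale $\delta\sqrt D$ is at most $\delta^{-d}\int_KH\,dt$. By Fatou's lemma,
\begin{equation}\label{e:fatou}
\E\big(\sigma_m(\lev(K_0));\Omega_n\big)\le\liminf_\delta\int_{t\in K}H\,d\M_\delta^n .
\end{equation}
This is finite by \eqref{e:conv} and \eqref{e:tail}. In particular $\lev$ has a.s.\ locally finite measure.

Put
\[
s(z,A):=\sigma_m(Q\cap\{a=0\}),\qquad s^+_\eta(z,A):=\sigma_m^\infty(Q\cap\{|a|\le\eta\}).
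\]
Then $H\le s_\eta^++\beta_\eta$. By (F3), the bounded function $s_\eta^+$ is upper semicontinuous, and it decreases to $\sigma_m^\infty(Q\cap\{a=0\})\le s$ as $\eta\downarrow0$. Since $\mathcal B_R$ is compact in the variables $(t,z,A)$, vague convergence and \eqref{e:beta} give
\[
\limsup_\delta\int_{\mathcal B_R}H\,d\M^n_\delta\le\inf_\eta\int_{\mathcal B_R}s^+_\eta\,d\Lambda^n\le\int_{t\in K}s\,d\Lambda^n .
\]
Combine this with \eqref{e:tail} and \eqref{e:fatou}, and exhaust an open set $U\subset O$ by compact sets. We obtain
\begin{equation}\label{e:upper}
\E\big(\sigma_m(\lev(U));\Omega_n\big)\le\int_{t\in U}s\,d\Lambda^n .
\end{equation}

\medskip\noindent\textbf{Step 5: lower bound.}
Call a $d$-plane $y+V$, with $y\in V^\perp$, \emph{admissible} if $A|_V$ is invertible and the ellipsoid $\{h\in y+V:|a(h)|\le\eta\}$ lies in the interior of $Q$. Define
\[
s_\eta^-(z,A):=c_{D,m}\int\lambda_m\{y: y+V\text{ is admissible}\}\,dV .
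\]
Admissibility is an open condition on $(z,A)$, so $s_\eta^-$ is lower semicontinuous. If $A$ is onto, then $A|_V$ is invertible for a.e.\ $V$, and $s_\eta^-\uparrow\sigma_m(\operatorname{int}Q\cap\{a=0\})$ as $\eta\downarrow0$. This limit equals $s(z,A)$ for a.e.\ $z$. If $A$ is not onto, then $s_\eta^-=0$, and $s(z,A)=0$ for a.e.\ $z$. Hence $s_\eta^-\uparrow s$ almost everywhere for $\Lambda$, and therefore for $\Lambda^n$.

Suppose that $y+V$ is admissible and does not meet $Q\cap\{|g-a|\ge\eta\}$. Let $b:\R^d\to y+V$ be the inverse of $a$ on this plane. The continuous map $x\mapsto x-g(b(x))$ sends the closed ball of radius $\eta$ into itself. By Brouwer's theorem it has a fixed point, so $g$ has a zero in $Q\cap(y+V)$. With (F2), this gives
\[
\I_m(Q\cap\{g=0\})\ge s_\eta^--c_{D,m}\beta_\eta .
\]
If $K\subset U$ and $\delta$ is small, Fubini's theorem and scaling give
\[
\I_m(\lev(U))\ge\delta^{-D}\int_K\I_m\big(\lev(t+\delta Q)\big)\,dt=\delta^{-d}\int_K\I_m(Q\cap\{g=0\})\,dt .
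\]
Let $0\le f\le1$ be a continuous function of $(t,z,A)$ with compact support in $\{t\in U\}$. Choose $K$ and $R$ so that $\mathcal B_R$ contains this support. By \eqref{e:beta} and lower semicontinuity,
\[
\E\big(\I_m(\lev(U));\Omega_n\big)\ge\liminf_\delta\int f\,(s^-_\eta-c_{D,m}\beta_\eta)\,d\M_\delta^n\ge\int f\,s_\eta^-\,d\Lambda^n .
\]
Letting $\eta\downarrow0$ and $f\uparrow\ind_{t\in U}$, we get
\begin{equation}\label{e:lower}
\E\big(\I_m(\lev(U));\Omega_n\big)\ge\int_{t\in U}s\,d\Lambda^n .
\end{equation}

\medskip\noindent\textbf{Step 6: conclusion.}
Let $U$ be open and relatively compact in $O$. By (F1), both \eqref{e:upper} and \eqref{e:lower} are equalities between finite numbers. So $\I_m(\lev(U))=\sigma_m(\lev(U))$ a.s.\ on each $\Omega_n$, and the level set is a.s.\ rectifiable.

Locally finite measures that agree on such sets $U$ agree on Borel sets. Thus $\E(\sigma_m(\lev(B));\Omega_n)=\int_{t\in B}s\,d\Lambda^n$ for every Borel $B\subset O$. Let $n\to\infty$ and use \eqref{e:up}:
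\[
\E\,\sigma_m(\lev(B))=\int_Bdt\int\nu_{t,0}(dA)\int_{\R^d}s(z,A)\,dz .
\]
The inner integral is $\Delta(A)$, by the co-area formula for the linear map $A$ on $Q$. \qed

\section{Some extensions}

When second derivatives exist, (iii) follows from a condition on the law at a single point. Together with \eqref{e:moment}, this gives a Kac-Rice formula whose distributional hypotheses concern only $(X(t),X'(t),X''(t))$.

\begin{prop}\label{p:onepoint}
Assume (i) and (ii). Suppose that the paths are in $W^{2,1}_{\rm loc}$ and that, for every compact $K$,
\[
\int_K\E\big(|X''(t)|;\,|X(t)-u|\le\delta\big)\,dt=o(\delta^{d-1}).
\]
Then (iii) holds. For $d=1$ it is thus enough that $\E\int_K|X''|<\infty$.
\end{prop}

\begin{proof}
Take $u=0$, use the notation of Step 1, and fix $h$, $R$ and $\eta\le1$. For a.e.\ $(t,\omega)$, the curve $\gamma(r):=X(t+r\delta h)/\delta$, $0\le r\le1$, has an absolutely continuous derivative and $\gamma'(0)=Ah$. Let $I:=\int_0^1|\gamma''|\ind_{|\gamma|\le R+2}\,dr$. Since $|\gamma''(r)|\le\delta|h|^2|X''(t+r\delta h)|$, the hypothesis gives $\int I\,d\M_\delta\to0$.

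Suppose that $|z|\le1$, $|Ah|\le R$ and $I<\eta$. Up to the first time at which $|\gamma|=R+2$, we have $|\gamma(r)-z-rAh|\le I<\eta$, and so $|\gamma(r)|<R+2$. Hence there is no such time, and $|\gamma(1)-z-Ah|<\eta$. The integral in (iii), divided by $\delta^d$, is therefore at most $\M_\delta\{|z|\le1,|Ah|\ge R\}+o(1)$. Use \eqref{e:conv} and let $R\to\infty$.
\end{proof}

We shall also need weights. They are not required to be semicontinuous.

\begin{prop}\label{p:weights}
Assume the hypotheses of Theorem \ref{t:main}, and that \eqref{e:KR} is finite on compact sets. Let $Y$ be a random element of a Polish space such that (ii) holds with $(X'(t),Y)$ in place of $X'(t)$. Then, for every Borel function $f\ge0$,
\[
\E\int_{\lev_u(T)}f(t,Y)\,d\sigma_m(t)=\int_T\E\big(\Delta(t)f(t,Y)\s X(t)=u\big)\,p_{X(t)}(u)\,dt .
\]
\end{prop}

\begin{proof}
If $\chi$ is continuous and $1\le\chi\le2$, then (i)--(iv) hold under the probability proportional to $\chi(Y)\,d\P$. This gives the identity for $f(t,y)=\ind_B(t)\chi(y)$. For $t$ restricted to a compact set, both sides are integrals of $f$ against finite measures, and such products determine a finite measure.
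\end{proof}

\section{Proofs of Theorems \ref{t:gauss} and \ref{t:stat}}

\subsection{Differentiability in quadratic mean}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
Suppose first that $t\mapsto X(t)$ is Lipschitz with values in $L^2(\P)$. By Rademacher's theorem for Hilbert-valued maps, it is differentiable at a.e.\ $t$. Gaussian moments are equivalent, so the difference quotients converge in $L^p(K\times\Omega)$ for every finite $p$ and compact $K$. Along a subsequence they converge a.s.\ in $L^p_{\rm loc}$. Hence (i) holds, and for a.e.\ $t$ the two notions of derivative agree a.s.

Regression gives (ii). It also shows that, for $Y$ jointly Gaussian with $X(t)$,
\[
\E\big(|Y|^p\s X(t)=v\big)\le C_{p,K}\|Y\|_2^p\qquad(t\in K,\ |v-u|\le1).
\]
Taking $Y=X'(t)$ gives (iv) with $\Phi(x)=x^{d+1}$. Taking $Y=\delta^{-1}(X(t+\delta h)-X(t))-X'(t)h$ gives (iii), by Markov's inequality and dominated convergence. So Theorem \ref{t:main} applies.

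In general, let $K_k$ be compact sets exhausting $T$, and put
\[
E_k:=\{t\in K_k:\ \|X(s)-X(t)\|_2\le k|s-t|\ \text{ for all }s\in T\text{ with }|s-t|<1/k\}.
\]
A continuous Gaussian field is continuous in $L^2$. So $E_k$ is compact, and $X$ is Lipschitz in $L^2$ on $E_k$. By \eqref{e:step}, these sets cover $B$.

Let $\mathcal H\subset L^2(\P)$ be the closed span of the constants and of the variables $X_i(t)$. Kirszbraun's theorem extends $X|_{E_k}$ to a Lipschitz map $\widetilde X:\R^D\to\mathcal H^d$. This is a Gaussian field. It has a continuous version, which a.s.\ equals $X$ on $E_k$, and it is non-degenerate near $E_k$.

Let $t$ be a density point of $E_k$ at which $\widetilde X$ is differentiable in $L^2$. As $s\to t$ there are $s'\in E_k$ with $|s-s'|=o(|s-t|)$, whence $\|X(s)-\widetilde X(s)\|_2=o(|s-t|)$. So $X$ is differentiable at $t$, with the same derivative. Apply the first case to $\widetilde X$ on $B\cap E_k\setminus\bigcup_{j<k}E_j$ and sum over $k$.
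\end{proof}

\subsection{Stationary fields with $J$ finite}

Diagonalizing the density of $\operatorname{Re}F$ with respect to its trace, we find a finite measure $\mu$ on $\mathbb S^{d-1}\times\R^D$ such that
\[
\operatorname{Re}F(B)=\int_{\mathbb S^{d-1}\times B}aa^\top\,\mu(da,d\xi).
\]
For a set $S\subset\R^k\times\R^l$ and a subspace $W\subset\R^k$, let
\[
\Gamma(W):=\operatorname{span}\{\xi:\ (a,\xi)\in S\text{ for some }a\not\perp W\}.
\]
We use the following form of the matroid intersection theorem; see Lov\'asz \cite{Lo}.
\begin{enumerate}
\item[(M)] $S$ contains $k$ pairs $(a_i,\xi_i)$ with both $(a_i)$ and $(\xi_i)$ linearly independent if and only if $\dim\Gamma(W)\ge\dim W$ for all $W$.
\end{enumerate}
The statement for infinite $S$ reduces to the finite one, since $\Gamma$ depends only on the span of the matrices $a\xi^\top$. Below, $S=\supp\mu$. Then $\Gamma(W)$ is the span of the spectra of the fields $w\cdot X$, $w\in W$, and $\Gamma(W)^\perp$ is the space of directions along which they are all constant.

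\begin{lem}\label{l:J}
For any $\mu$ representing $\operatorname{Re}F$ as above,
\begin{equation}\label{e:J}
J=\frac1{d!}\int\det(a_1,\dots,a_d)^2\,|\xi_1\wedge\dots\wedge\xi_d|^2\prod_{i=1}^d\mu(da_i,d\xi_i).
\end{equation}
Moreover, $J>0$ if and only if $\dim\Gamma(W)\ge\dim W$ for all $W$, that is, if and only if $X$ is not overdetermined.
\end{lem}

\begin{proof}
We show that $\E\,\Delta(X_N'(0))^2$ is the right-hand side of \eqref{e:J} with $\mu$ replaced by its restriction $\mu_N$ to $\{|\xi|\le N\}$. Monotone convergence then gives \eqref{e:J}. The entries of $X_N'(0)$ have the same second moments as those of $a\xi^\top$ under $\mu_N$. Both quantities to be compared are therefore weakly continuous functions of $\mu_N$, and we may assume that $\mu_N=\sum_jc_j\delta_{(a_j,\xi_j)}$ is a finite sum. The Gaussian matrix then has the law of $\sum_j\sqrt{c_j}\,\zeta_j\,a_j\xi_j^\top$, with independent standard normal $\zeta_j$. By the Cauchy--Binet formula, the exterior product of its rows is
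\[
\sum_{j_1<\dots<j_d}\Big(\prod_i\sqrt{c_{j_i}}\,\zeta_{j_i}\Big)\det(a_{j_1},\dots,a_{j_d})\,\xi_{j_1}\wedge\dots\wedge\xi_{j_d}.
\]
The terms are orthogonal in $L^2$, which proves the identity. The last assertion follows from (M), since the integrand in \eqref{e:J} is continuous.
\end{proof}

We shall use the standard fact that independent centred Gaussian summands of a continuous Gaussian field have continuous versions.

\begin{proof}[Proof of Theorem \ref{t:stat}(a)]
We prove two statements by induction on $d$.
\begin{enumerate}
\item[(A)] In suitable orthonormal coordinates there are splittings $X=(X^1,\dots,X^r)$ and $t=(t^1,\dots,t^r)$ such that $X^j$ depends only on $t^1,\dots,t^j$ and has a derivative in quadratic mean $A_j(t)$ with respect to $t^j$. The matrix $A_j$ is square for $j<r$.
\item[(B)] With $\Delta(t):=\prod_j\Delta(A_j(t))$, the measure $\E(\Delta(0);X(0)\in du)$ has a bounded continuous density $\rho_X$, and $\E\,\sigma_m(\lev_u(B))=\rho_X(u)\lambda_D(B)$ for all $u$ and $B$.
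\end{enumerate}
They imply the theorem. Indeed, by (A) the matrix $X_N'(t)$ is block triangular and its diagonal blocks converge to the $A_j(t)$ in every $L^p$, so $\Delta(X_N'(t))\to\Delta(t)$ in $L^2$.

Call a subspace $W$ \emph{tight} if $0<\dim W<d$ and $\dim\Gamma(W)=\dim W$.

\medskip\noindent\emph{Case 1: there is no tight subspace.} This includes $d=1$. Fix unit vectors $a\in\R^d$ and $\xi\in\R^D$, and project $S$ on $a^\perp\times\xi^\perp$. For $0\ne W\subset a^\perp$, the projection of $\Gamma(W)$ on $\xi^\perp$ has dimension at least $\dim\Gamma(W)-1\ge\dim W$. By (M), there are $d-1$ pairs in $S$ that complete $a$ and $\xi$ to two linearly independent families. Hence
\[
q_N(a,\xi):=\int\det(a,a_2,\dots,a_d)^2\,|\xi\wedge\xi_2\wedge\dots\wedge\xi_d|^2\prod_{i=2}^d\mu_N(da_i,d\xi_i)
\]
is positive for large $N$. The $q_N$ are continuous and increase with $N$. By compactness and homogeneity, one of them satisfies $q_N(a,\xi)\ge c|\xi|^2$ on $\mathbb S^{d-1}\times\R^D$, with $c>0$. So $c\int|\xi|^2d\mu\le d!\,J<\infty$, and $X$ is Lipschitz and differentiable in $L^2$. Thus (A) holds with $r=1$, and (B) follows from Theorem \ref{t:gauss} and regression.

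\medskip\noindent\emph{Case 2: there is a tight subspace.} Take one, $W$, of minimal dimension $k$. Choose coordinates in which $W=\R^k\times\{0\}\subset\R^d$ and $\Gamma(W)=\R^k\times\{0\}\subset\R^D$. Separating the frequencies in $\Gamma(W)$ from the others gives
\[
X(t^1,t^2)=\big(X^1(t^1),\ Y(t^1)+Z(t^1,t^2)\big),
\]
where $(X^1,Y)$ and $Z$ are independent, stationary and continuous. We have $\Delta(X_N')=|\det(X^1_N)'|\,\Delta(\partial_{t^2}Z_N)$, with independent factors. By \eqref{e:J} and monotone convergence, $J(X)=J(X^1)\,J(Z(0,\cdot))$, and both factors are positive and finite.

By minimality, $X^1:\R^k\to\R^k$ falls under Case 1; let $A_1$ be its derivative. The induction hypothesis applies to $Z(0,\cdot)$, and by stationarity to each $Z(t^1,\cdot)$; let $\rho_Z$ be the corresponding density. This gives (A).

Let $B=B_1\times B_2$ be a compact box and $u=(u^1,u^2)$. The equation $X^1(t^1)=u^1$ has a.s.\ finitely many roots in $B_1$. Over each of them, the level set is $\{t^2: Z(t^1,t^2)=u^2-Y(t^1)\}$. Conditioning on $(X^1,Y)$, we get
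\[
\E\,\sigma_m(\lev_u(B))=\lambda_{D-k}(B_2)\ \E\sum_{t^1\in B_1:\,X^1(t^1)=u^1}\rho_Z\big(u^2-Y(t^1)\big).
\]
By regression, Proposition \ref{p:weights} applies to $X^1$ and the random continuous function $Y|_{B_1}$. So the right-hand side is $\lambda_D(B)\rho(u)$, where
\[
\rho(u):=p_{X^1(0)}(u^1)\,\E\big(|\det A_1(0)|\,\rho_Z(u^2-Y(0))\s X^1(0)=u^1\big).
\]
This function is bounded and continuous, again by regression. Since $Z$ is independent of $(X^1,Y)$, it is a density of $\E(\Delta(0);X(0)\in du)$. The identity extends from boxes to Borel sets, which proves (B).
\end{proof}

\subsection{Stationary fields with $J$ infinite}

\begin{proof}[Proof of Theorem \ref{t:stat}(b)]
We always have $F\le d\,\diag(F_{ii})$, and \eqref{e:J} is monotone in $\operatorname{Re}F$. So the integral \eqref{e:Jind} is infinite. By the Cauchy--Binet formula, it stays infinite for the restriction of $X$ to some coordinate $d$-plane $V$. Since $\sigma_m(E)\ge\int_{V^\perp}\#(E\cap(y+V))\,dy$ for Borel $E$ \cite[2.10.11]{Fe}, we may assume $D=d$. By stationarity it suffices to consider the cube $C_r:=[-r,r]^d$ for small $r$.

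\medskip\noindent\emph{A rough direction.}
Let $\Gamma_i$ be the span of $\supp F_{ii}$, and let $H_i\subset\Gamma_i^*$ be the space of linear forms that are square integrable for $F_{ii}$. The determinant defines an element of $\bigotimes_i\Gamma_i^*$. It is not in $\bigotimes_iH_i$, since \eqref{e:Jind} is infinite. But $\bigotimes_iH_i$ is the intersection over $i$ of the spaces $\Gamma_1^*\otimes\dots\otimes H_i\otimes\dots\otimes\Gamma_d^*$. So, after renumbering, there are $\xi_j\in\supp F_{jj}$, $j\ge2$, such that $v\cdot\xi:=\det(\xi,\xi_2,\dots,\xi_d)$ is not square integrable for $F_{11}$.

Choose a linear form $\ell$ with $\ell(v)=1$ that vanishes on the subspace $\{h:\int(h\cdot\xi)^2dF_{11}<\infty\}$. Use $\ell(t),\xi_2\cdot t,\dots,\xi_d\cdot t$ as new coordinates. Then the $j$th basis vector $e_j$ lies in $\supp F_{jj}$ for $j\ge2$, and
\begin{equation}\label{e:rough}
\int(h\cdot\xi)^2F_{11}(d\xi)=\infty\qquad\text{whenever }h_1\ne0 .
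\end{equation}
By hypothesis, $X$ has the law of $Y+\widetilde Y$, where $Y_1,\dots,Y_d,\widetilde Y$ are independent and continuous, and $Y_j$ has spectral measure $cF_{jj}$. Put $\omega(h):=\|Y_1(h)-Y_1(0)\|_2$. We claim that, for small $r$,
\begin{equation}\label{e:omega}
\delta^{-1}\inf\{\omega(h): h\in C_{2r},\ h_1=\delta\}\to\infty\qquad(\delta\to0).
\end{equation}
The set $\{\omega=0\}$ is a closed subgroup of $\R^d$. For small $r$, it coincides in $C_{2r}$ with the largest subspace $V_0$ that it contains, and $V_0\subset\{h_1=0\}$ by \eqref{e:rough}. Suppose that $h^n\in C_{2r}$, $0<h^n_1\to0$ and $\omega(h^n)\le Mh_1^n$. Let $k^n$ be the projection of $h^n$ on $V_0^\perp$. Then $\omega(k^n)=\omega(h^n)$, $k_1^n=h_1^n$ and $k^n\to0$. If $e$ is a limit point of $k^n/|k^n|$, Fatou's lemma gives $c\int(e\cdot\xi)^2dF_{11}\le M^2e_1^2$, where $e_1$ is the first coordinate of $e$. By \eqref{e:rough} this coordinate is $0$. So the integral vanishes and $e\in V_0$, which is impossible for a unit vector of $V_0^\perp$. This proves \eqref{e:omega}.

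\medskip\noindent\emph{Counting sign changes.}
For $j\ge2$, the averages of $\sin(\xi\cdot t)$ with respect to $F_{jj}$ over small balls around $e_j$ lie in the Cameron--Martin space of $Y_j$. So every multiple of $\sin t_j$ lies in the support of $Y_j$ on $C_r$. For $r<\pi$, the following event therefore has positive probability: for all $j\ge2$, the function $X_j-u_j$ is positive on the face $t_j=r$ of $C_r$ and negative on the face $t_j=-r$. Condition on $Y_2,\dots,Y_d,\widetilde Y$, and suppose that this event occurs.

Take $\lfloor r/\delta\rfloor$ disjoint slabs $C_r\cap\{s\le t_1\le s+\delta\}$. Browder's theorem \cite{Bro} says that a continuous family of self-maps of a cube, indexed by a compact interval, has a connected set of fixed points that projects onto the interval. Apply it to the map sending $(t_j)_{j\ge2}$ to the point of $[-r,r]^{d-1}$ nearest to $(t_j-X_j(t)+u_j)_{j\ge2}$, with parameter $t_1$. By the signs on the faces, its fixed points are the solutions of $X_j=u_j$, $j\ge2$. So each slab contains a connected set of such solutions joining two points $x,y$ with $y_1-x_1=\delta$. (For $d=1$, take the slab itself.) If $X_1-u_1$ has opposite signs at $x$ and $y$, the slab contains a point of $\lev_u$.

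Let $\Sigma$ and $\Theta$ be the sum and the difference of these two values. Conditionally, they are independent Gaussian variables, and $\Theta$ has standard deviation $\omega(y-x)$. The mean of $\Sigma$ is bounded uniformly in $x,y$, and for small $r$ its variance is bounded above and below. Hence
\[
\P(|\Sigma|<|\Theta|)\ge\P\big(|\Sigma|\le\omega(y-x)\big)\,\P\big(|\Theta|>\omega(y-x)\big)\ge c'\,\omega(y-x),
\]
where $c'>0$ depends on the conditioning but not on $\delta,x,y$. Summing over the slabs and using \eqref{e:omega}, we see that the conditional expectation of $\#\lev_u(C_r)$ is infinite.
\end{proof}

\section{Examples}

\subsection{Shot noise with a non-smooth kernel}

Let $X(t)=\sum_i\beta_i\,q(t-\tau_i)$. Here $(\tau_i)$ is a homogeneous Poisson process in $\R^D$, and the $\beta_i$ are independent real marks with a common continuous density supported in $[-b,b]$. Let $q$ be \emph{any} continuous compactly supported real function in $W^{1,1}$, for instance $(1-|t|)_+^\alpha$ with $\alpha>0$. Then \eqref{e:KR} holds for every $u\ne0$.

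To see this, fix $t$ and condition on $(\tau_i)$. Let $n$ be the number of $\tau_i$ within distance $1$ of $t-\supp q$. If $\max_i|q(t-\tau_i)|<|u|/(2nb)$, or if $n=0$, then $|X(t)|<|u|/2$. Otherwise, solve $X(t)=v$ for the mark with the largest coefficient. This shows that the conditional version of $\nu_{t,v}$ is weakly continuous in $v$ and has mass at most $Cn$. Dominated convergence gives (ii).

Let $e_\delta:=|\delta^{-1}(q(\cdot+\delta h)-q)-\nabla q\cdot h|$, which tends to $0$ in $L^1$. The remainder in (iii) is at most $b\delta\sum_ie_\delta(t-\tau_i)$, a bound that does not involve the marks. So the probability in (iii) is at most $C\delta\eta^{-1}\E\big(n\sum_ie_\delta(t-\tau_i)\big)=o(\delta)$.

Finally, de la Vall\'ee Poussin's lemma gives a superlinear Young function with $\int\Phi(|\nabla q|)<\infty$ and $\Phi(kx)\le k^2\Phi(x)$ for $k\ge1$. The expectation in \eqref{e:moment} is then at most $C\delta\,\E\big(n^3\sum_i\Phi(|\nabla q(t-\tau_i)|)\big)=O(\delta)$.

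\subsection{Cusps: proof of Proposition \ref{p:sharp}}

Let $\pi:\R^D\to\R^d$ be the coordinate projection. Let $\tau$ be standard normal in $\R^d$, and let $\Theta$ be independent of $\tau$ and uniform on $\mathbb S^{d-1}$. For a strictly increasing, locally absolutely continuous function $f$ with $f(0)=0$ and $f'>0$ a.e., put
\[
X(t):=f(|\pi t-\tau|)\,\Theta .
\]
Condition (i) holds, and the zero set is the $m$-plane $\pi^{-1}(\tau)$. When $X(t)=v$ with $|v|=f(r)$, we have $|X'(t)|=f'(r)$. Polar coordinates give, uniformly in $t$,
\[
p_{X(t)}(v)\le\frac C{f'(r)}\Big(\frac r{f(r)}\Big)^{d-1}.
\]
Suppose that, as $r\to0$,
\begin{equation}\label{e:profile}
f'(r)\to\infty,\qquad\varphi(f'(r))\Big(\frac r{f(r)}\Big)^{d-1}=O(1).
\end{equation}
Then $p_{X(t)}(v)\to0$ as $v\to0$. So (ii) holds with $\nu_{t,0}=0$, and (iii) holds trivially. The second condition in \eqref{e:profile} gives \eqref{e:moment}. For a ball $B$, the right-hand side of \eqref{e:KR} is $0$ and the left-hand side is positive.

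It remains to find $f$. If $d=1$, then $\varphi$ is bounded and $f(r)=\sqrt r$ will do. If $d\ge2$, let
\[
\psi_k:=\min\big(2^{-k},\varphi(2^k)^{-1/(d-1)}\big),\qquad b_k:=2^k(\psi_k-\psi_{k+1})\in[0,1]\qquad(k\ge0).
\]
Since \eqref{e:C} fails, $\sum2^k\psi_k=\infty$. Summation by parts gives $\sum2^k\psi_k\le2\sum b_k$, so $\sum b_k=\infty$. Define
\[
y_0:=1,\qquad y_{k+1}:=(1-b_k/2)\,y_k,\qquad r_k:=\frac12\sum_{j\ge k}(\psi_j-\psi_{j+1})\,y_j .
\]
Both sequences are positive and decrease to $0$, and $y_k-y_{k+1}=2^k(r_k-r_{k+1})$. Let $f$ be piecewise linear with $f(r_k)=y_k$, and with slope $1$ beyond $r_0$. On $(r_{k+1},r_k)$ we have $f'=2^k$ and
\[
\frac r{f(r)}\le\frac{r_k}{y_{k+1}}\le\frac{\psi_ky_k/2}{y_k/2}=\psi_k .
\]
This gives \eqref{e:profile}. \qed

\subsection{Condition (iii) cannot be omitted}\label{s:iii}

Let $D=d=1$. Choose $k\ge0$ with probability $2^{-k-1}$. Take a triangular wave with slopes $\pm1$ and uniform phase, oscillating between $2^{-k-1}$ and $2^{-k}$, and multiply it by a symmetric random sign. For the resulting process, $(X(t),X'(t))$ is uniform on $[-1,1]\times\{-1,1\}$. So (i), (ii) and (iv) hold at $u=0$. There are no zeros, while the right-hand side of \eqref{e:KR} is $\lambda_1(B)/2$.

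\subsection{Degenerate stationary Gaussian fields}\label{s:degenerate}

Let $D=d=2$ and $X(t)=(W_1(t_1),W_2(t_1))$, where $W_1,W_2$ are independent with covariance $\exp(-|s|^{1/2})$. Then $\Delta(X_N')=0$, so $J=0$. The occupation density of $(W_1,W_2)$ at the origin has a finite second moment, because $\int_0^1s^{-1/2}ds<\infty$. So this process visits the origin with positive probability, and $\lev_0$ then contains a line. Thus Theorem \ref{t:stat}(a) does not extend to $J=0$.

Now let $D=d=3$, identify $\R^3$ with $\mathbb C\times\R$, and take
\[
X(t)=\big(\zeta_1e^{it_1}+\zeta_2e^{it_2},\ W(t_3)\big).
\]
Here $\zeta_1,\zeta_2$ are standard complex normal variables and $W$ is an Ornstein--Uhlenbeck process, all independent. The Jacobian of the first block is not identically zero, so $J=\infty$. But $|\zeta_1|\ne|\zeta_2|$ a.s., and $\lev_0$ is empty. Some hypothesis on the cross-spectra is therefore needed in Theorem \ref{t:stat}(b).

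\end{document}
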